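\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\GD}{\mathrm{GD}}
\newcommand{\SGD}{\mathrm{SGD}}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\chr}{char}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Special identities of Gelfand--Dorfman algebras]{An infinite independent basis for the special identities of Gelfand--Dorfman algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Gelfand--Dorfman algebra is special if it embeds into a differential Poisson algebra.
We determine all identities of special Gelfand--Dorfman algebras.
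Over a field of characteristic different from two, the special identities have an independent basis with two explicit members in every even degree $n\ge 4$.
Hence the two known identities of degree four do not suffice, and no finite set of identities does.
The proof rests on an embedding theorem: an algebra is special if and only if the module generated by its right multiplications under the adjoint action consists of commuting Nijenhuis operators.
For the corresponding operad we also give an independent basis in characteristic two.
\end{abstract}

\maketitle

\section{Introduction}

Gelfand and Dorfman \cite{GD} found that, for a certain class of matrix differential operators, being Hamiltonian amounts to a system of identities on a pair of bilinear operations. The same pairs of operations describe quadratic Lie conformal algebras \cite{Xu}.

A {\em Gelfand--Dorfman algebra} (GD-algebra) over a field $\Bbbk$ is a Lie algebra $(V,[\cdot,\cdot])$ with a second bilinear operation $\circ$ such that
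\begin{gather}
(a\circ b)\circ c-a\circ(b\circ c)=(b\circ a)\circ c-b\circ(a\circ c),\label{eq:LS}\\
(a\circ b)\circ c=(a\circ c)\circ b,\label{eq:RC}\\
[a,b\circ c]-[c,b\circ a]+[b,a]\circ c-[b,c]\circ a-b\circ[a,c]=0.\label{eq:GD}
\end{gather}
The first two identities say that $(V,\circ)$ is a Novikov algebra. Every Poisson algebra with a derivation $d$ of both its products is a GD-algebra under
\begin{equation}\label{eq:derived}
a\circ b=a\,d(b),\qquad [a,b]=\{a,b\}.
\end{equation}
A GD-algebra is {\em special} if it embeds into one of this form. We write $\GD$ and $\SGD$ for the classes of all and of special GD-algebras, and also for their operads. An identity is {\em special} if it holds in $\SGD$ but not in $\GD$.

Kolesnikov, Sartayev, and Orazgaliev \cite{KSO} realized $\SGD$ as a sub-operad of a Manin white product, computed $\dim\SGD(n)$, and found two independent special identities of degree~$4$. They asked for the complete list of special identities, or at least whether it is finite. Kolesnikov and Sartayev \cite{KS} proved that $\SGD$ is a variety and showed by a Gr\"obner basis computation that these two identities imply all special identities of degree at most~$5$. Whether they imply all the others is recorded as open in \cite{ZHSC}. A monomial basis of the free special algebra is given in \cite{GS}. Speciality is known for several classes, among them Novikov algebras with the zero bracket \cite{DL,BCZ} or the commutator bracket \cite{KP}, and the GD-algebras obtained from Novikov--Poisson algebras \cite{KN}.

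In this paper we solve the problem posed in \cite{KSO}. The answer is best stated in terms of operators. For a GD-algebra $V$, elements $a,b,a_i\in V$, and $f\in\End V$, put
\[
R_ba=a\circ b,\qquad \rho_a(f)=(\ad a)f-f(\ad a),\qquad
R_{a_1\dots a_m}=\rho_{a_1}\cdots\rho_{a_{m-1}}(R_{a_m}),
\]
where $(\ad a)b=[a,b]$. The {\em Fr\"olicher--Nijenhuis bracket} \cite{FN} of $f,g\in\End V$ is the bilinear map
\begin{multline}\label{eq:FN}
N(f,g)(a,b)=[fa,gb]+[ga,fb]-f\bigl([ga,b]+[a,gb]\bigr)\\
-g\bigl([fa,b]+[a,fb]\bigr)+(fg+gf)[a,b].
\end{multline}
It is symmetric in $f,g$ and skew-symmetric in $a,b$. If $\chr\Bbbk\ne2$, then $N(f,f)=0$ means that $f$ is a Nijenhuis operator. For $n\ge4$, define two multilinear polynomials of degree $n$:
\begin{align}
\alpha_n(x_1,\dots,x_{n-1};y)&=\bigl(R_{x_1\dots x_{n-2}}R_{x_{n-1}}-R_{x_{n-1}}R_{x_1\dots x_{n-2}}\bigr)y,\label{eq:alpha}\\
\beta_n(x_1,\dots,x_{n-2};y,z)&=N(R_{x_1\dots x_{n-3}},R_{x_{n-2}})(y,z).\label{eq:beta}
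\end{align}
Each of their monomials contains the operation $\circ$ exactly twice. Up to \eqref{eq:RC} and the names of the variables, $\alpha_4=0$ and $\beta_4=0$ are the two identities of \cite{KSO}, in the form given to them in \cite{KS}.

Call an integer $n$ {\em admissible} if $n\ge4$ and $(-1)^n=1$ in $\Bbbk$. Thus the admissible integers are $4,6,8,\dots$ if $\chr\Bbbk\ne2$, and $4,5,6,\dots$ if $\chr\Bbbk=2$.

\begin{theorem}\label{thm:main}
A GD-algebra is special if and only if it satisfies $\alpha_n=0$ and $\beta_n=0$ for all admissible $n$. None of these identities follows from the others together with the axioms of GD-algebras. In particular, the variety $\SGD$ has no finite basis of identities.
\end{theorem}

The field $\Bbbk$ is arbitrary. As in \cite{KSO}, we deal with varieties governed by operads, so anticommutativity is read as $[a,b]=-[b,a]$. This matters only in characteristic~$2$; see Remark~\ref{rem:alt} for the other convention.

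The plan of the paper is the following. In Section~\ref{sec:prolong}, we embed a faithful module over a commutative algebra into a $\mathbb Z$-graded commutative algebra whose derivations are easy to construct and to compare. The grading imitates the weight grading of free differential algebras used in \cite{DL,KSO}, and the positive part is modelled on the Cartan--Tanaka prolongation \cite{Tanaka}.

In Section~\ref{sec:criterion}, we equip this algebra with a Poisson bracket and a derivation and obtain a criterion of speciality. Section~\ref{sec:series} reduces the criterion to the identities $\alpha_n=0$, $\beta_n=0$. It also contains a six-dimensional non-special algebra that satisfies both identities of degree~$4$.

In Section~\ref{sec:indep}, we prove independence. More precisely, the new multilinear identities of an admissible degree $n$ form a space of dimension $n(n+1)/2$.

Section~\ref{sec:tests} gives two applications. In characteristic zero, speciality can be tested on three-generated subalgebras, whereas in positive characteristic no fixed number of generators is enough. For an $m$-dimensional algebra in characteristic zero, the identities of degree at most $4m+2$ suffice.

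\section{Prolongation of a symmetric algebra}\label{sec:prolong}

In this section, $V$ is a linear space and $A$ is a commutative subalgebra of $\End V$ containing the identity operator. Let $S=\bigoplus_{n\ge0}S_A^n(V)$ be the symmetric algebra of the $A$-module $V$, and put
\[
P_{-n}=S_A^n(V),\qquad n\ge0.
\]
Thus $P_0=A$, $P_{-1}=V$, and each $P_{-n}$, $n\ge1$, is spanned by products of elements of~$V$.

For $n\ge1$, let $P_n$ be the space of all $\Bbbk$-multilinear maps $\varphi:V^n\to A$ such that
\[
\varphi(a_1,\dots,a_n)a_{n+1}\quad\text{is symmetric in }a_1,\dots,a_{n+1}\in V.
\]
Since $A$ is commutative and acts faithfully, such a map is symmetric and $A$-multilinear. Put $P=\bigoplus_{n\in\mathbb Z}P_n$.

\begin{lemma}\label{lem:P}
The product of $S$ extends to a graded associative and commutative product on $P$ such that $\varphi a=\varphi(a,\cdot,\dots,\cdot)$ for $\varphi\in P_n$, $n\ge1$, $a\in V$. Moreover:
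\begin{itemize}
\item[(a)] if $u\in P_n$, $n\ge0$, and $uV=0$, then $u=0$;
\item[(b)] if $n\ge1$ and a linear map $\lambda:V\to P_{n-1}$ satisfies $\lambda(a)b=\lambda(b)a$ for all $a,b\in V$, then there is a unique $u\in P_n$ such that $ua=\lambda(a)$ for all $a\in V$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\varphi\in P_n$, $\psi\in P_m$, $n,m\ge0$, set
\[
(\varphi\psi)(a_1,\dots,a_{n+m})=\varphi(a_1,\dots,a_n)\psi(a_{n+1},\dots,a_{n+m}).
\]
The value of this operator at $b\in V$ does not change when $b$ is interchanged with any $a_i$. These transpositions generate the symmetric group, so $\varphi\psi\in P_{n+m}$. Hence $P_{\ge0}$ is an associative and commutative algebra.

For $a\in V$, let $L_a:P\to P$ be the multiplication by $a$ on $S$ and the substitution of $a$ for the first argument on $P_{>0}$. These operators are $A$-linear and depend $A$-linearly on $a$. They commute: on $P_1$ this is the condition $\varphi(a)b=\varphi(b)a$, and on the other components it is clear. Therefore $P$ is an $S$-module. Denote the action of $s\in S$ by $L_s$.

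For $\varphi\in P_{>0}$, define an $A$-linear operator $L_\varphi$ by $L_\varphi s=L_s\varphi$ for $s\in S$ and $L_\varphi\psi=\varphi\psi$ for $\psi\in P_{\ge0}$. The two rules agree on $A$. This operator commutes with each $L_a$, since
\[
L_\varphi L_as=L_{as}\varphi=L_aL_\varphi s,\qquad
L_\varphi L_a\psi=\varphi\,\psi(a,\cdot,\dots,\cdot)=L_aL_\varphi\psi
\]
for $s\in S$, $\psi\in P_{>0}$. Hence it commutes with all $L_s$. Two operators $L_\varphi$, $L_\psi$ commute on $P_{\ge0}$, in particular at $1$, and thus also at every $s=L_s1$.

We have obtained commuting operators $L_u$, $u\in P$, linear in $u$, with $L_u1=u$. The product $uv=L_uv=L_uL_v1$ is commutative and satisfies $u(vw)=v(uw)$, so it is associative.

Statement (a) is immediate from the definitions. In (b), take $u(a_1,\dots,a_n)=\lambda(a_1)(a_2,\dots,a_n)$. The expression $u(a_1,\dots,a_n)a_{n+1}=\lambda(a_1)a_2\cdots a_{n+1}$ is symmetric in $a_2,\dots,a_{n+1}$ and in $a_1,a_2$, so $u\in P_n$.
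\end{proof}

A multilinear map has {\em degree} $k$ if it sends homogeneous arguments of degrees $n_1,\dots,n_m$ into $P_{n_1+\dots+n_m+k}$. The word ``derivation'' refers to the commutative product unless a bracket is mentioned.

\begin{lemma}\label{lem:unique}
Let $F:P^m\to P$ be a multilinear map of degree $k\ge m-1$ which is a derivation in each argument. If $F$ vanishes on $V^m$, then $F=0$.
\end{lemma}

\begin{proof}
Let $m=1$. Then $F$ vanishes on $P_{<0}$. For $u\in P_n$, $n\ge0$, and $a\in V$, induction on $n$ gives $F(u)a=F(ua)=0$. So $F(u)=0$ by Lemma~\ref{lem:P}(a).

In general, if we fix $m-1$ homogeneous arguments of degrees $\ge-1$, then $F$ is a derivation of non-negative degree in the remaining one. Applying the case $m=1$ to one argument after another, we see that $F$ vanishes on $(P_{\ge-1})^m$. It remains to note that $P_{\ge-1}$ generates $P$.
\end{proof}

\begin{lemma}\label{lem:extend}
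Every derivation $D:S\to P$ of degree $k\ge0$ extends uniquely to a derivation of $P$ of degree $k$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:unique}. Let $n\ge1$, and suppose $D$ is defined on $P_{<n}$ so that
\begin{equation}\label{eq:Leib}
D(ua)=D(u)a+uD(a),\qquad a\in V,
\end{equation}
for all $u\in P_{<n}$. Given $u\in P_n$, put $\lambda(a)=D(ua)-uD(a)\in P_{n+k-1}$. By \eqref{eq:Leib},
\[
\lambda(a)b=D(uab)-uaD(b)-ubD(a),
\]
which is symmetric in $a,b$. By Lemma~\ref{lem:P}(b), there is a unique $D(u)\in P_{n+k}$ with $D(u)a=\lambda(a)$. Thus $D$ extends to a linear map on $P$ satisfying \eqref{eq:Leib} for all $u$.

Put $\Delta(u,v)=D(uv)-D(u)v-uD(v)$. Then $\Delta(u,a)=0$ and $\Delta(u,va)=\Delta(u,v)a$ for $a\in V$. Hence $\Delta(u,v)=0$ if $v\in P_{<0}$ and, by symmetry, if $u\in P_{<0}$. If both $u$ and $v$ have non-negative degrees, then $\Delta(u,v)V=0$ by induction on the degree of $v$, and Lemma~\ref{lem:P}(a) applies.
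\end{proof}

We will combine Lemma~\ref{lem:extend} with a standard property of symmetric algebras. If $Q$ is an $S$-module, then a derivation $D:A\to Q$ and a linear map $D:V\to Q$ extend to a derivation $S\to Q$ provided that
\begin{equation}\label{eq:compat}
D(fa)=fD(a)+aD(f),\qquad f\in A,\ a\in V.
\end{equation}
(Apply the universal property of $S$ to the split null extension $S\oplus Q$.)

\section{A criterion of speciality}\label{sec:criterion}

Let $V$ be a GD-algebra. The map $a\mapsto\rho_a$ is a representation of the Lie algebra $V$ by derivations of $\End V$. As noted in \cite{ZHSC}, the identity \eqref{eq:GD} says that $R$ is a $1$-cocycle:
\begin{equation}\label{eq:cocycle}
R_{[a,c]}=\rho_a(R_c)-\rho_c(R_a).
\end{equation}
Denote by $M$ the linear span of all $R_{a_1\dots a_m}$, $m\ge1$. This is the $V$-submodule of $\End V$ generated by the right multiplications.

For $f,g\in\End V$, define linear maps $\pi_{f,g},\delta_f:V\to\End V$ by
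\[
\pi_{f,g}(a)=\rho_{fa}(g)-f\rho_a(g),\qquad \delta_f(a)=R_{fa}-fR_a.
\]
They will play the roles of $\{f,g\}$ and $d(f)$. From the expansion
\[
\pi_{f,g}(a)b=[fa,gb]-g[fa,b]-f[a,gb]+fg[a,b]
\]
we obtain two formulas, valid in any Lie algebra:
\begin{align}
N(f,g)(a,b)&=\pi_{f,g}(a)b+\pi_{g,f}(a)b,\label{eq:N1}\\
N(f,g)(a,b)&=\pi_{f,g}(a)b-\pi_{f,g}(b)a-(fg-gf)[a,b].\label{eq:N2}
\end{align}

\begin{theorem}\label{thm:criterion}
A GD-algebra $V$ is special if and only if
\begin{equation}\label{eq:criterion}
fg=gf\quad\text{and}\quad N(f,g)=0\qquad\text{for all }f,g\in M.
\end{equation}
\end{theorem}

Necessity is straightforward. Suppose $V$ lies in a differential Poisson algebra. Then each $f\in M$ is the restriction to $V$ of the multiplication by some element $\hat f$ of that algebra: take $d(b)$ for $R_b$, and $\{a,\hat f\}$ for $\rho_a(f)$. So the elements of $M$ commute, and
\[
\pi_{f,g}(a)b=\bigl(\{\hat fa,\hat g\}-\hat f\{a,\hat g\}\bigr)b=\{\hat f,\hat g\}ab.
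\]
By \eqref{eq:N1}, $N(f,g)=0$.

For the rest of the section, assume \eqref{eq:criterion}. Let $A$ be the unital subalgebra of $\End V$ generated by $M$. It is commutative and invariant under all $\rho_a$. Let $S\subseteq P$ be the algebras constructed from $A$ and $V$ in Section~\ref{sec:prolong}.

\begin{lemma}\label{lem:P1}
For all $f,g,h\in A$, the maps $\pi_{f,g}$ and $\delta_f$ belong to $P_1$, and
\[
\pi_{g,f}=-\pi_{f,g},\qquad \pi_{f,gh}=g\pi_{f,h}+h\pi_{f,g},\qquad \delta_{fg}=f\delta_g+g\delta_f.
\]
\end{lemma}

\begin{proof}
Both maps take values in $A$. The formula for $\pi_{f,gh}$ holds because each $\rho_a$ is a derivation of the commutative algebra $A$. By \eqref{eq:N2}, it implies
\[
N(f,gh)=gN(f,h)+hN(f,g).
\]
As $N$ is symmetric and vanishes on $M\times M$, it vanishes on $A\times A$. Now \eqref{eq:N2} gives $\pi_{f,g}\in P_1$, and \eqref{eq:N1} gives $\pi_{g,f}=-\pi_{f,g}$.

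Let $A'$ be the space of all $f\in A$ with $\delta_f\in P_1$. It contains $1$. It also contains every $R_c$, since
\[
\delta_{R_c}(a)b=b\circ(a\circ c)-(b\circ a)\circ c
\]
is symmetric in $a,b$ by \eqref{eq:LS}. Next, \eqref{eq:cocycle} yields
\begin{align*}
\rho_c(\delta_f(a))-\delta_f([c,a])
&=R_{[c,fa]}+\rho_{fa}(R_c)-\rho_c(f)R_a-f\rho_a(R_c)-R_{f[c,a]}\\
&=\delta_{\rho_c(f)}(a)+\pi_{f,R_c}(a).
\end{align*}
The value of the left-hand side at $b\in V$ is
\[
[c,\delta_f(a)b]-\delta_f(a)[c,b]-\delta_f([c,a])b,
\]
which is symmetric in $a,b$ if $f\in A'$. Since $\pi_{f,R_c}\in P_1$, we get $\rho_c(A')\subseteq A'$, and thus $M\subseteq A'$.

Finally, $\delta_{fg}(a)=\delta_f(ga)+f\delta_g(a)$. If $f,g\in A'$, then $\delta_f$ is $A$-linear, so $\delta_{fg}=g\delta_f+f\delta_g\in P_1$. Hence $A'$ is a subalgebra, and $A'=A$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:criterion}]
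For $a\in V$ and $f\in A$, there are derivations $d$, $H_a$, $H_f$ of $P$, of degrees $1$, $0$, $1$, with the following values at $b\in V$ and $g\in A$:
\[
\begin{aligned}
d(b)&=R_b, &\qquad H_a(b)&=[a,b], &\qquad H_f(b)&=-\rho_b(f),\\
d(g)&=\delta_g, & H_a(g)&=\rho_a(g), & H_f(g)&=\pi_{f,g}.
\end{aligned}
\]
Indeed, the maps in the second row are derivations $A\to P$ by Lemma~\ref{lem:P1}. The three conditions \eqref{eq:compat} read
\[
\begin{gathered}
R_{gb}=gR_b+\delta_g(b),\qquad [a,gb]=g[a,b]+\rho_a(g)b,\\
-\rho_{gb}(f)=-g\rho_b(f)+\pi_{f,g}(b).
\end{gathered}
\]
The first two hold by definition, and the third is $\pi_{f,g}=-\pi_{g,f}$. So we get derivations $S\to P$, which extend to $P$ by Lemma~\ref{lem:extend}. By uniqueness, $H_a$ and $H_f$ depend linearly on $a$ and $f$.

We now extend $u\mapsto H_u$ to a derivation from $P$ to the $P$-module $\Der P$ such that $H_u$ has degree $n+1$ for $u\in P_n$, and
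\begin{equation}\label{eq:skewV}
H_u(b)=-H_b(u),\qquad u\in P,\ b\in V.
\end{equation}
Write $\Delta(u,v)=H_{uv}-uH_v-vH_u$ whenever the right-hand side is defined. If \eqref{eq:skewV} holds for $u$, $v$, and $uv$, then $\Delta(u,v)$ is a derivation of $P$ vanishing on $V$, because each $H_b$ is a derivation. In this case, Lemma~\ref{lem:unique} gives
\begin{equation}\label{eq:Delta}
\Delta(u,v)=0\qquad\text{if }u\in P_n,\ v\in P_m,\ n+m\ge-1.
\end{equation}

Relation \eqref{eq:skewV} holds for $u\in A\cup V$. By \eqref{eq:Delta}, $\Delta$ vanishes on $A\times A$ and on $A\times V$. Hence $H$ extends to a derivation $S\to\Der P$. Both sides of \eqref{eq:skewV} are derivations in $u\in S$, so \eqref{eq:skewV} holds on $S$.

For $u\in P_n$, $n\ge1$, the map $s\mapsto-H_s(u)$ is a derivation $S\to P$ of degree $n+1$. Let $H_u$ be its extension to $P$. Now $H$ is a linear map on $P$, and \eqref{eq:skewV} holds for all $u$. For $a\in V$ we have $\Delta(u,a)=0$: for $u\in S$ by construction, and for $u\in P_{>0}$ by \eqref{eq:Delta}. It follows that $\Delta(u,va)=a\Delta(u,v)$ for all $u,v$. So $\Delta(u,v)=0$ whenever one of $u,v$ lies in $P_{<0}$. The remaining cases are covered by \eqref{eq:Delta}.

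Thus $\{u,v\}=H_u(v)$ is a bilinear operation of degree $1$ on $P$ which is a derivation in each argument, and $\{a,b\}=[a,b]$ for $a,b\in V$. We apply Lemma~\ref{lem:unique} three times.

First, $\{u,v\}+\{v,u\}$ has degree $1$ and vanishes on $V^2$. So the bracket is anticommutative.

Second, the expression
\[
\{u,\{v,w\}\}+\{v,\{w,u\}\}+\{w,\{u,v\}\}=\bigl(H_uH_v-H_vH_u-H_{\{u,v\}}\bigr)(w)
\]
is a derivation in $w$ and, by cyclic symmetry, in $u$ and $v$. It has degree $2$ and vanishes on $V^3$. So the Jacobi identity holds.

Third, the expression
\[
d\{u,v\}-\{d(u),v\}-\{u,d(v)\}=\bigl(dH_u-H_ud-H_{d(u)}\bigr)(v)
\]
is a derivation in $v$ and, by skew-symmetry, in $u$. It has degree $2$, and its value at $a,b\in V$ is $R_{[a,b]}+\rho_b(R_a)-\rho_a(R_b)=0$. So $d$ is a derivation of the bracket.

Therefore $P$ is a differential Poisson algebra. On its component $P_{-1}=V$ we have $\{a,b\}=[a,b]$ and $a\,d(b)=R_ba=a\circ b$, as required by \eqref{eq:derived}.
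\end{proof}

\section{Two series of special identities}\label{sec:series}

The two conditions in \eqref{eq:criterion} can be simplified in the same way. Let $\Phi$ stand for either of the maps
\begin{equation}\label{eq:Phi}
\Phi(f,g)=fg-gf\quad(\varepsilon=-1),\qquad \Phi(f,g)=N(f,g)\quad(\varepsilon=1).
\end{equation}
Then $\Phi(g,f)=\varepsilon\Phi(f,g)$. The Lie algebra $V$ acts naturally on the spaces of multilinear maps $V^r\to V$; we denote all these actions by $\rho$. The Lie bracket is invariant by the Jacobi identity, so in both cases
\begin{equation}\label{eq:equiv}
\rho_c(\Phi(f,g))=\Phi(\rho_c(f),g)+\Phi(f,\rho_c(g)).
\end{equation}
For $m\ge2$, put
\[
\Phi_m(a_1,\dots,a_m)=\Phi(R_{a_1\dots a_{m-1}},R_{a_m}).
\]
In the first case of \eqref{eq:Phi}, $\Phi_2=0$ is the axiom \eqref{eq:RC}, and $\Phi_m=0$ is the identity $\alpha_{m+1}=0$ for $m\ge3$. In the second case, $\Phi_m=0$ is the identity $\beta_{m+2}=0$.

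Let $M_i$ be the span of all $R_{a_1\dots a_l}$, $1\le l\le i$, with $M_0=0$.

\begin{lemma}\label{lem:sym}
Let $m\ge2$, and suppose that $\Phi_l=0$ on a GD-algebra $V$ for $2\le l<m$. Then $\Phi(M_i,M_j)=0$ for $i+j<m$, and
\begin{equation}\label{eq:move}
\Phi(R_{a_1\dots a_i},R_{a_{i+1}\dots a_m})=(-1)^{m-1-i}\Phi_m(a_1,\dots,a_m),\qquad 1\le i<m.
\end{equation}
If $m\ge3$, then $\Phi_m$ is symmetric in its arguments and $\Phi_m=(-1)^m\varepsilon\,\Phi_m$.
\end{lemma}

\begin{proof}
There is nothing to prove for $m=2$. Let $m\ge3$. The lemma for $m-1$, together with $\Phi_{m-1}=0$, gives $\Phi(M_i,M_j)=0$ for $i+j<m$.

By \eqref{eq:cocycle} and the relation $\rho_a\rho_b-\rho_b\rho_a=\rho_{[a,b]}$, the operator $R_{a_1\dots a_i}$ is symmetric in $a_1,\dots,a_i$ modulo $M_{i-1}$. Hence the left-hand side $F_i$ of \eqref{eq:move} is symmetric in $a_1,\dots,a_i$ and in $a_{i+1},\dots,a_m$. For $1\le i\le m-2$, apply $\rho_{a_{i+1}}$ to the equality
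\[
\Phi(R_{a_1\dots a_i},R_{a_{i+2}\dots a_m})=0.
\]
By \eqref{eq:equiv}, we get $F_{i+1}+F_i=0$. Since $F_{m-1}=\Phi_m$, this proves \eqref{eq:move}.

The cases $i=m-1$ and $i=1$ show that $\Phi_m$ is symmetric in $a_1,\dots,a_{m-1}$ and in $a_2,\dots,a_m$. As $m\ge3$, it is symmetric in all arguments. Finally,
\[
(-1)^m\Phi_m(a_1,\dots,a_m)=\Phi(R_{a_1},R_{a_2\dots a_m})=\varepsilon\,\Phi_m(a_2,\dots,a_m,a_1).\qedhere
\]
\end{proof}

For $n\ge4$, denote by $\GD_{<n}$ the variety of GD-algebras that satisfy $\alpha_m=0$ and $\beta_m=0$ for all $m$ with $4\le m<n$. In particular, $\GD_{<4}=\GD$.

\begin{proposition}\label{prop:complete}
{\rm(a)} In $\GD_{<n}$, the polynomials $\alpha_n$ and $\beta_n$ are symmetric in the variables $x_i$. If $n$ is not admissible, both vanish in $\GD_{<n}$.

{\rm(b)} A GD-algebra is special if and only if it satisfies $\alpha_n=0$ and $\beta_n=0$ for all admissible~$n$.
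\end{proposition}

\begin{proof}
(a) The symmetry of $\beta_4$ is that of $N$. In all other cases, apply Lemma~\ref{lem:sym} with $m=n-1$, $\varepsilon=-1$ for $\alpha_n$, and with $m=n-2$, $\varepsilon=1$ for $\beta_n$. Each time, $(-1)^m\varepsilon=(-1)^n$.

(b) The identities are instances of \eqref{eq:criterion}, so they are necessary. Conversely, if they hold for admissible $n$, then by (a) and induction they hold for all $n\ge4$. Lemma~\ref{lem:sym} then gives $\Phi(M,M)=0$ for both maps \eqref{eq:Phi}, and Theorem~\ref{thm:criterion} applies.
\end{proof}

Since all these identities are multilinear, $\GD_{<n}$ is exactly the variety defined by the identities of $\SGD$ of degree less than $n$.

\begin{example}\label{ex:small}
Let $\chr\Bbbk\ne2$, and let $n\ge4$ be even. Consider the $n$-dimensional algebra with basis $x,w_0,\dots,w_{n-3},z$ whose only nonzero products are
\[
\begin{gathered}{}
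[x,w_i]=-[w_i,x]=w_{i+1}\quad(0\le i<n-3),\\
x\circ x=w_0,\qquad w_{n-3}\circ x=z,\qquad x\circ w_{n-3}=-z.
\end{gathered}
\]
Put $w_i=0$ for $i>n-3$. The bracket is that of a Lie algebra with an abelian ideal of codimension one. Assign the levels $0$, $1$, $2$ to $x$, $w_i$, $z$. The bracket adds levels, and $\circ$ adds them and raises the sum by one. So \eqref{eq:LS} and \eqref{eq:RC} need only be checked for $a=b=c=x$, where they are trivial. The identity \eqref{eq:GD} is skew-symmetric in $a,c$, so it need only be checked for $a=b=x$, $c=w_i$. There it reads $w_{i+1}\circ x+x\circ w_{i+1}=0$. Thus we have a GD-algebra.

Likewise, $\alpha_m$ and $\beta_m$ vanish on basis elements unless all the arguments equal $x$. Hence $\beta_m=0$ by skew-symmetry. For $f_k=\rho_x^k(R_x)$ we have $f_kx=w_k$ and $f_kw_0=(-1)^kw_k\circ x$, so
\[
\alpha_{k+3}(x,\dots,x;x)=\bigl((-1)^k-1\bigr)\,w_k\circ x.
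\]
This equals $-2z$ for $k+3=n$, and zero otherwise. Therefore the algebra belongs to $\GD_{<n}$ but is not special. For $n=6$, it shows that the two identities of \cite{KSO} do not define $\SGD$.
\end{example}

\section{Independence of the special identities}\label{sec:indep}

To separate $\alpha_n$ from $\beta_n$, and to cover every characteristic, we need a larger version of Example~\ref{ex:small}. Fix an admissible $n$.

Let $\g$ be the abelian Lie algebra with basis $e_1,\dots,e_n$. It acts trivially on itself, by multiplication on $U=\Bbbk[e_1,\dots,e_n]$, and by the Leibniz rule on tensor products, exterior squares, and symmetric squares. Put
\[
W_0=\g,\qquad W_1=\g\otimes U,\qquad W_2=\Lambda^2W_1\oplus(W_1\otimes U).
\]
Make $W_1\oplus W_2$ a Lie algebra in which $[w,w']=w\wedge w'$ for $w,w'\in W_1$ and $W_2$ is central. Let $W=W_0\oplus W_1\oplus W_2$ be its semidirect product with $\g$.

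For $u\in U$, define $h_u\in\End W$ by $h_u(w)=w\otimes u$ for $w\in W_0\cup W_1$, and $h_u(W_2)=0$. Then $\rho_y(h_u)=h_{yu}$ for $y\in\g$. Introduce an operation $\circ$ on $W$ by
\[
R_b=\rho_b(h_1),\qquad b\in W.
\]
Being a coboundary, $R$ satisfies \eqref{eq:cocycle}. So \eqref{eq:GD} holds in $W$. Moreover,
\begin{equation}\label{eq:Rh}
R_{y_1\dots y_m}=h_{y_1\cdots y_m},\qquad y_i\in\g.
\end{equation}
We have $[W_i,W_j]\subseteq W_{i+j}$ and $W_i\circ W_j\subseteq W_{i+j+1}$, where $W_i=0$ for $i>2$. Hence a multilinear monomial with two operations $\circ$ depends only on the $W_0$-components of its arguments.

Consider the linear map
\[
\theta:(\g\otimes\Lambda^2U)\oplus(\Lambda^2\g\otimes S^2U)\to W_2
\]
given by
\[
\theta\bigl(a\otimes(u\wedge v)\bigr)=(h_uh_v-h_vh_u)a,\qquad
\theta\bigl((a\wedge b)\otimes(u\odot v)\bigr)=N(h_u,h_v)(a,b),
\]
where $u\odot v$ is the class of $u\otimes v$ in $S^2U$. By \eqref{eq:equiv}, $\theta$ is a homomorphism of $\g$-modules.

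All these spaces and operations are graded by the multidegree in $e_1,\dots,e_n$. The components of degree at least two in some $e_i$ span an ideal of $W$, invariant under all $h_u$, and a submodule of the domain of $\theta$. From now on we factor these components out and keep the same notation. Let $C$ be the part of the domain of $\theta$ of total degree at least~$3$. It is a $\g$-submodule.

\begin{lemma}\label{lem:theta}
The map $\theta$ is injective on $C$. For arguments in $W$, the difference of the two sides of \eqref{eq:LS}, or of \eqref{eq:RC}, is the image of an element of $C$ of total degree~$3$.
\end{lemma}

\begin{proof}
The space $C$ has a basis of elements $e_i\otimes(u\wedge v)$ and $(e_i\wedge e_j)\otimes(u\odot v)$, $i<j$, indexed by unordered pairs of monomials $u,v$ such that no letter is repeated. In both cases $u\ne v$, because the total degree is at least~$3$. We have
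\begin{align*}
\theta\bigl(e_i\otimes(u\wedge v)\bigr)&=e_i\otimes v\otimes u-e_i\otimes u\otimes v\in W_1\otimes U,\\
\theta\bigl((e_i\wedge e_j)\otimes(u\odot v)\bigr)&\equiv(e_i\otimes u)\wedge(e_j\otimes v)+(e_i\otimes v)\wedge(e_j\otimes u),
\end{align*}
the latter modulo $W_1\otimes U$. The right-hand sides are nonzero and involve pairwise disjoint sets of basis vectors of $W_2$. This proves injectivity.

For the second statement, it is enough to take $a,b,c\in\g$. By \eqref{eq:Rh},
\[
(a\circ b)\circ c-(a\circ c)\circ b=\theta\bigl(a\otimes(c\wedge b)\bigr).
\]
Furthermore,
\[
b\circ(a\circ c)-(b\circ a)\circ c=\bigl(\rho_{h_ca}(h_1)-h_c\rho_a(h_1)\bigr)b=\pi_{h_c,h_1}(a)b.
\]
Subtract the same expression with $a$ and $b$ interchanged. By \eqref{eq:N2} and $[a,b]=0$, the result is $\theta\bigl((a\wedge b)\otimes(c\odot1)\bigr)$.
\end{proof}

Define a linear map $\chi:C\to\g\oplus\Lambda^2\g$ to be zero in total degrees less than $n$. On the basis elements of total degree $n$, put
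\[
\begin{aligned}
\chi\bigl(e_i\otimes(u\wedge v)\bigr)&=(-1)^{\deg v-1}e_i,\\
\chi\bigl((e_i\wedge e_j)\otimes(u\odot v)\bigr)&=(-1)^{\deg v-1}e_i\wedge e_j.
\end{aligned}
\]
This is where admissibility is used. The sum $\deg u+\deg v$ equals $n-1$ in the first formula and $n-2$ in the second. Since $(-1)^n=1$ in $\Bbbk$, the first right-hand side is skew-symmetric in $u,v$ and the second is symmetric, so $\chi$ is well defined. It is surjective. Also $\chi(\g C)=0$, because the two summands of $yu\wedge v+u\wedge yv$, or of $yu\odot v+u\odot yv$, receive opposite signs.

Every $\g$-submodule of $W_2$ is an ideal of $W$ for both operations. So we may put
\[
E_n=W/\theta(\Ker\chi),\qquad Z=\theta(C)/\theta(\Ker\chi)\subseteq E_n.
\]
By Lemma~\ref{lem:theta}, $\chi$ identifies $Z$ with $\g\oplus\Lambda^2\g$. All products with a factor in $Z$ vanish, so every subspace of $Z$ is an ideal of $E_n$.

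\begin{proposition}\label{prop:En}
The algebra $E_n$ is a GD-algebra satisfying $\alpha_m=0$ and $\beta_m=0$ for all $m\ne n$. The values of $\alpha_n$ span the summand $\g$ of $Z$, and the values of $\beta_n$ span the summand $\Lambda^2\g$. Moreover, in $Z$ we have
\begin{equation}\label{eq:values}
\begin{aligned}
\alpha_n(e_1,\dots,\hat e_i,\dots,e_n;e_i)&=e_i,\\
\beta_n(e_1,\dots,\hat e_i,\dots,\hat e_j,\dots,e_n;e_i,e_j)&=e_i\wedge e_j,
\end{aligned}
\end{equation}
where a hat marks an omitted argument.
\end{proposition}

\begin{proof}
Since $n>3$, Lemma~\ref{lem:theta} shows that \eqref{eq:LS} and \eqref{eq:RC} hold in $E_n$. It is enough to evaluate $\alpha_m$ and $\beta_m$ on $W_0$, where \eqref{eq:Rh} gives
\begin{equation}\label{eq:ab-theta}
\begin{aligned}
\alpha_m(y_1,\dots,y_{m-1};a)&=\theta\bigl(a\otimes((y_1\cdots y_{m-2})\wedge y_{m-1})\bigr),\\
\beta_m(y_1,\dots,y_{m-2};a,b)&=\theta\bigl((a\wedge b)\otimes((y_1\cdots y_{m-3})\odot y_{m-2})\bigr).
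\end{aligned}
\end{equation}
The arguments of $\theta$ have total degree $m$. All the claims now follow from the definition of~$\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement is Proposition~\ref{prop:complete}(b). The quotient of $E_n$ by the summand $\Lambda^2\g$ of $Z$ satisfies all the listed identities except $\alpha_n=0$. The quotient by the summand $\g$ of $Z$ satisfies all except $\beta_n=0$. This proves independence. Any finite set of identities of $\SGD$ follows from the axioms and finitely many of the listed identities. It therefore holds in the non-special algebra $E_n$ for all large admissible $n$.
\end{proof}

The same algebras give the exact space of new relations of the operad $\SGD$ in each degree.

\begin{corollary}\label{cor:module}
For $n\ge4$, let $K_n$ be the kernel of the natural map $\GD_{<n}(n)\to\SGD(n)$, that is, the space of multilinear identities of $\SGD$ of degree $n$ modulo the consequences of those of lower degree. If $n$ is not admissible, then $K_n=0$. If $n$ is admissible, then
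\[
K_n\simeq\Bbbk^n\oplus\Lambda^2\Bbbk^n
\]
as an $S_n$-module, where $\Bbbk^n$ is the permutation module. In this case $\dim K_n=n(n+1)/2$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:complete}(b), the module $K_n$ is generated by $\alpha_n$ and $\beta_n$. By part (a), it is zero if $n$ is not admissible. Otherwise, the symmetry in the $x_i$ and the skew-symmetry of $\beta_n$ in $y,z$ give $\dim K_n\le n+\binom n2$. Since $E_n\in\GD_{<n}$, evaluation at $e_1,\dots,e_n$ defines a linear map $K_n\to Z=\g\oplus\Lambda^2\g$. By \eqref{eq:values}, this map is $S_n$-equivariant and surjective, hence an isomorphism.
\end{proof}

\begin{remark}
In characteristic zero we get $\dim K_4=10$ and $K_5=0$. This agrees with the values $\dim\GD(4)=140$ from \cite{KS} and $\dim\SGD(4)=130$ from \cite{KSO}, and with the computation of \cite{KS} in degree~$5$. The first identities missed by $\alpha_4$ and $\beta_4$ form the $21$-dimensional space $K_6$. By independence, there are continuum many varieties between $\SGD$ and $\GD_{<6}$.
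\end{remark}

\section{Tests for speciality}\label{sec:tests}

The degrees of the defining identities of $\SGD$ cannot be bounded. Whether the number of variables can be bounded depends on the field.

\begin{corollary}\label{cor:rank}
{\rm(a)} Let $\chr\Bbbk=0$. A GD-algebra $V$ is special if and only if, for every $x\in V$, the operators $f_k=\rho_x^k(R_x)$ satisfy
\begin{equation}\label{eq:diag}
f_{2k+1}f_0=f_0f_{2k+1},\qquad N(f_{2k},f_0)=0,\qquad k\ge0.
\end{equation}
Hence $V$ is special whenever all its three-generated subalgebras are special. Here three cannot be replaced by two.

{\rm(b)} Let $\chr\Bbbk=p>0$. For every $r$, there is a finite-dimensional non-special GD-algebra all of whose $r$-generated subalgebras are special.
\end{corollary}

\begin{proof}
(a) The conditions \eqref{eq:diag} are the identities of Theorem~\ref{thm:main} with all $x_i$ equal to $x$. Suppose they hold and $V\in\GD_{<n}$. In characteristic zero, a symmetric multilinear map is determined by its values on the diagonal. So Proposition~\ref{prop:complete}(a) gives $V\in\GD_{<n+1}$. By induction and Theorem~\ref{thm:main}, $V$ is special. Written as identities, the conditions \eqref{eq:diag} involve at most three variables.

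If two generators were enough, then $\SGD$ would be defined within $\GD$ by identities in two variables. The module $K_4$ would be generated by linearizations of such identities, so its irreducible constituents would have Young diagrams with at most two rows. But $\Lambda^2\Bbbk^4$ contains the irreducible module of shape $(2,1,1)$.

(b) Take $E_n$ with $n$ admissible and $n-3>r(p-1)$. It is finite-dimensional and not special. All products in $E_n$ have zero $W_0$-component, so the $W_0$-components of the elements of an $r$-generated subalgebra lie in a subspace $\mathfrak h\subseteq\g$ of dimension at most $r$. In $U$, a product of more than $r(p-1)$ elements of $\mathfrak h$ belongs to the ideal generated by the $p$th powers of a basis of $\mathfrak h$. This ideal is contained in $(e_1^p,\dots,e_n^p)$. By \eqref{eq:ab-theta}, $\alpha_n$ and $\beta_n$ vanish on the subalgebra, which is therefore special.
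\end{proof}

\begin{corollary}\label{cor:findim}
Let $\chr\Bbbk=0$. A GD-algebra $V$ of dimension $m$ is special if and only if it satisfies $\alpha_n=0$ and $\beta_n=0$ for all even $n$ with $4\le n\le4m+2$.
\end{corollary}

\begin{proof}
Suppose these identities hold. By Proposition~\ref{prop:complete}(a), they hold for all $n$ with $4\le n\le4m+3$. Fix $x\in V$, and put $f_k=\rho_x^k(R_x)$. Then the sequences $N(f_k,f_0)$ and $f_kf_0-f_0f_k$ vanish for $0\le k<4m$. By Corollary~\ref{cor:rank}(a), it is enough to show that they vanish for all $k$.

Let $T=\ad x$, so that $f_{k+1}=Tf_k-f_kT$, and let $q$ be the characteristic polynomial of $T$. Four commuting operators act on sequences $(\varphi_k)_{k\ge0}$ of bilinear maps $V^2\to V$: the shift $\sigma$, the operator $T_0$ that applies $T$ to the value, and the operators $T_1$, $T_2$ that apply $T$ to the first and the second argument.

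Each term of $N(f_k,f_0)(a,b)$ in \eqref{eq:FN} has one of the forms
\[
\psi(f_ka,b),\qquad \psi(a,f_kb),\qquad \psi(f_k[a,b]),\qquad f_k\psi(a,b),
\]
with $\psi$ independent of $k$. The operators $\sigma+T_1$, $\sigma+T_2$, $\sigma+T_1+T_2$ act on the first three forms, respectively, by replacing $f_k$ with $Tf_k$. The operator $T_0-\sigma$ acts on the last one by replacing $f_k$ with $f_kT$. In each case the result has the same form again. Since $q(T)=0$, the sequence $N(f_k,f_0)$ is annihilated by
\[
q(\sigma+T_1)\,q(\sigma+T_2)\,q(\sigma+T_1+T_2)\,q(T_0-\sigma).
\]
Up to sign, this polynomial is monic of degree $4m$ in $\sigma$. So the sequence satisfies a linear recurrence of order $4m$ with zero initial terms, and it vanishes. In the same way, the sequence of linear maps $f_kf_0-f_0f_k$ is annihilated by $q(\sigma+T_1)\,q(T_0-\sigma)$ and vanishes too.
\end{proof}

The linear growth of this bound is the right one: by Example~\ref{ex:small}, for even $m\ge4$ the identities of degree less than $m$ do not suffice in dimension $m$.

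\begin{remark}\label{rem:alt}
In characteristic $2$, one may impose the non-multilinear axioms $[a,a]=0$ and $\{a,a\}=0$. We do not list the non-multilinear special identities for this convention, but there is again no finite basis. Indeed, the identities of special algebras form the kernel of a multigraded homomorphism to the free differential Poisson algebra. So they are spanned by multihomogeneous ones, and the multilinear ones do not depend on the convention. In $E_n$, every monomial with a repeated multihomogeneous basis vector is zero. Hence a multihomogeneous identity holds in $E_n$ as soon as its complete linearization does. Thus $E_n$ satisfies all identities of special algebras of degree less than $n$ in this sense too, while $\alpha_n=0$ fails in it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCZ}
L.\,A. Bokut, Y. Chen, Z. Zhang,
Gr\"obner--Shirshov bases method for Gelfand--Dorfman--Novikov algebras,
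J. Algebra Appl. {\bf 16} (2017), no.~1, 1750001.

\bibitem{DL}
A. Dzhumadil'daev, C. L\"ofwall,
Trees, free right-symmetric algebras, free Novikov algebras and identities,
Homology Homotopy Appl. {\bf 4} (2002), no.~2, 165--190.

\bibitem{FN}
A. Fr\"olicher, A. Nijenhuis,
Theory of vector-valued differential forms. Part~I,
Indag. Math. {\bf 18} (1956), 338--359.

\bibitem{GD}
I.\,M. Gelfand, I.\,Ya. Dorfman,
Hamiltonian operators and algebraic structures related to them,
Funct. Anal. Appl. {\bf 13} (1979), 248--262.

\bibitem{GS}
V. Gubarev, B.\,K. Sartayev,
Free special Gelfand--Dorfman algebra,
J. Algebra Appl. {\bf 23} (2024), no.~14, 2550005; arXiv:2208.10147.

\bibitem{KN}
P.\,S. Kolesnikov, A.\,A. Nesterenko,
Conformal envelopes of Novikov--Poisson algebras,
Sib. Math. J. {\bf 64} (2023), 598--610.

\bibitem{KP}
P.\,S. Kolesnikov, A.\,S. Panasenko,
Novikov commutator algebras are special,
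Algebra and Logic {\bf 58} (2020), 538--539.

\bibitem{KS}
P.\,S. Kolesnikov, B.\,K. Sartayev,
On the special identities of Gelfand--Dorfman algebras,
Exp. Math., doi:10.1080/10586458.2022.2041134; arXiv:2105.13815.

\bibitem{KSO}
P.\,S. Kolesnikov, B. Sartayev, A. Orazgaliev,
Gelfand--Dorfman algebras, derived identities, and the Manin product of operads,
J. Algebra {\bf 539} (2019), 260--284; arXiv:1903.02238.

\bibitem{Tanaka}
N. Tanaka,
On differential systems, graded Lie algebras and pseudo-groups,
J. Math. Kyoto Univ. {\bf 10} (1970), 1--82.

\bibitem{Xu}
X. Xu,
Quadratic conformal superalgebras,
J. Algebra {\bf 231} (2000), 1--38.

\bibitem{ZHSC}
Z. Zhang, Z. Hao, Y. Sun, L. Chen,
Gelfand--Dorfman algebras: nilpotency, solvability, construction and classification,
preprint (2026), arXiv:2607.09672.

\end{thebibliography}

\end{document}
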